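\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}
\usepackage{fullpage}

\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Kl}{\mathrm{Kl}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\der}{\mathrm{der}}
\newcommand{\ov}{\overline}
\newcommand{\bs}{\backslash}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

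\begin{document}

\title{Kloosterman Sums and Levi Subgroups of Semisimple Rank One}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cai, Chai, Liu and Yang proved that the Kloosterman sums attached to the longest Weyl element of a split reductive $p$-adic group admit a power saving at every level. We give a short proof of their theorem, in which the saving comes from one simple root and an identity between $2\times 2$ matrices. The proof treats all groups and all levels at once, and gives an explicit exponent.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Kloosterman sums appear on the geometric side of the Kuznetsov trace formula, and many uses of that formula depend on finding cancellation in them.

For $\GL_2$, square-root cancellation is due to Sali\'e \cite{Sal32} for higher prime powers and to Weil \cite{Wei48} for primes. The theory in higher rank goes back to Bump, Friedberg and Goldfeld \cite{BFG88}, Friedberg \cite{Fri87} and Stevens \cite{Ste87}. D\k{a}browski and Reeder \cite{DR98} counted the terms of the sums on split groups, and the resulting estimate is known as the trivial bound. Power savings over it were found by Man \cite{Man22} for $\mathrm{Sp}_4$, by Blomer and Man \cite{BM24}, Miao \cite{Mia24} and Linn \cite{Lin26} for $\GL_n$, and by Cai, Liu, Yang and Yang \cite{CLYY26} for $G_2$.

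For the longest Weyl element, the case of an arbitrary split group and an arbitrary level was settled by Cai, Chai, Liu and Yang \cite{CCLY26}. Their proof has three stages. For simply connected groups and deep principal congruence subgroups, the problem is reduced, following \cite{CLYY26}, to counting solutions of inequalities in Pl\"ucker coordinates. The count is then bounded by continuing a height zeta function with the Casselman--Shalika formula. Finally, other groups and levels are reached through isogenies and the Shalika germ expansion of \cite{CCL26}.

This paper gives a direct proof which needs none of these three stages. Apart from the structure theory of split groups, the only result it quotes is the convergence of the standard intertwining integral, and that is used only for the trivial bound.

Here is the setting. Let $F$ be a $p$-adic field, $G$ a split connected reductive group over $F$, and $B=AN$ a Borel subgroup, with split maximal torus $A$, unipotent radical $N$ and modulus character $\delta$. Let $\dot w_0\in N_G(A)$ be any representative of the longest Weyl element. Take a generic character $\psi$ of $N$ and a compact open subgroup $K\subset G$ such that $\psi$ is trivial on $N_K=N\cap K$. The Kloosterman sum is
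\[
\Kl(t)=\Kl(t;\psi,\dot w_0,K)=\sum_{n_1\dot w_0tn_2\,\in\, N_K\bs (N\dot w_0tN\cap K)/N_K}\psi(n_1)\psi(n_2),\qquad t\in A.
\]
In the terminology of \cite[Definition 3.17]{CCL26}, it has a \emph{nontrivial bound} if $|\Kl|\,\delta^{1/2-\varepsilon}$ is bounded on $A\cap G^\der$ for some $\varepsilon>0$. Our main purpose is to reprove \cite[Theorem 1.1]{CCLY26}, in the following form.

\begin{thm}\label{thm-main}
For all $G$, $\dot w_0$, $\psi$ and $K$ as above, there are $\varepsilon>0$ and $C>0$ such that
\[
|\Kl(t;\psi,\dot w_0,K)|\,\delta(t)^{1/2-\varepsilon}\le C,\qquad t\in A.
\]
In particular, the Kloosterman sum has a nontrivial bound.
\end{thm}

The exponent depends only on the root system. Write the sum of the positive roots as $\sum_\alpha a_\alpha\alpha$, with $\alpha$ running over the simple roots. The proof allows any $\varepsilon<1/(4\sum_\alpha a_\alpha)$. Appendix \ref{app}, which is not needed for Theorem \ref{thm-main}, extends this to $\varepsilon<1/(4\max_\alpha a_\alpha)$. As in \cite{CCLY26}, the constant $C$ may depend on $F$.

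By \cite[Theorem 1.2]{CCL26}, nontrivial bounds on the standard Levi subgroups of $G$ imply that the Bessel distribution of every irreducible generic representation of $G$ is regular. This application, which is \cite[Theorem 1.2]{CCLY26}, follows from Theorem \ref{thm-main} exactly as it does there.

Let us outline the proof. Up to a constant, $\Kl(t)$ is an oscillatory integral over the pairs $(\ov n,n)\in\ov N\times N$ for which $\ov ntn$ lies in a fixed compact set $\Omega$. We may take $\Omega$ to be bi-invariant under $G(\CO)$. The volume $V(t)$ of this set of pairs is $O(\delta(t)^{-s})$ for every $s>1/2$ (Lemma \ref{lem-trivial}).

Choose a simple root $\alpha$ with $|\alpha(t)|$ minimal, and suppose that $T=|\alpha(t)|^{-1/2}$ is large. Let $x$ be the $\alpha$-coordinate of $n$ and $y$ the $(-\alpha)$-coordinate of $\ov n$. After averaging over a small subgroup of $A$, the oscillation can be traded for the weight $\max(1,|x|,|y|)^{-1/2}$ (Proposition \ref{prop-average}). It remains to show that the volume $V(t)$ is not concentrated where $x$ and $y$ are both small.

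To see this, integrate out all coordinates except $x$ and $y$. The result is the restriction of a function on the Levi subgroup attached to $\alpha$, and this function is bi-invariant under the corresponding $\SL_2(\CO)$. The whole box $|x|,|y|<T$ lies in a single double coset (Lemma \ref{lem-coset}). So the volume is spread \emph{uniformly} over the box, and we never have to compute it. This gives (Proposition \ref{prop-saving})
\[
|\Kl(t)|\ll T^{-1/2}V(t)=|\alpha(t)|^{1/4}V(t).
\]
The theorem follows, since $|\alpha(t)|$ is at most a fixed positive power of $\delta(t)$.

The ideas in Section \ref{sec-integral} are known, and we include proofs to keep the paper self-contained. The link between the trivial bound and intertwining integrals is due to D\k{a}browski and Reeder \cite[Section 2]{DR98}. Averaging over the torus is Stevens' method \cite{Ste87}, extended to split groups in \cite{CCL26} and \cite[Appendix A]{CCLY26}. The one-variable estimate is the classical stationary phase argument for prime power moduli; compare \cite{Sal32} and \cite[Lemmas 3.2--3.4]{JY99}. The new step is the uniformity argument of Section \ref{sec-levi}, which takes the place of the counting in \cite{CLYY26,CCLY26}.

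\section{Notations and conventions}

Throughout, $F$ is a finite extension of $\BQ_p$, with ring of integers $\CO$, maximal ideal $\fp$, residue field of order $q$ and normalized absolute value $|\cdot|$. The Haar measure on $F$ gives $\CO$ volume $1$. The additive character $\psi_F$ is trivial on $\CO$ and nontrivial on $\fp^{-1}$. For $z=(x,y)\in F^2$ and real $T\ge1$, put
\[
\|z\|=\max(1,|x|,|y|),\qquad D_T=\{(x,y)\in F^2 : |x|<T,\ |y|<T\}.
\]

Algebraic groups are identified with their groups of $F$-points, and $\CS(G)$ is the space of locally constant compactly supported functions on $G$. Let $\ov B=A\ov N$ be the Borel subgroup opposite to $B$, and let $\Delta$ be the set of simple roots. If $\Delta$ is empty, then $|\Kl|\le1$ and $\delta=1$, so we assume $\Delta\neq\emptyset$. The integers $a_\alpha$ of the introduction are positive, and
\begin{equation}\label{eq-delta}
\delta(t)=\prod_{\alpha\in\Delta}|\alpha(t)|^{a_\alpha},\qquad t\in A.
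\end{equation}

Fix a Chevalley model of $(G,B,A)$ over $\CO$ and put $K_0=G(\CO)$, so that $G=\ov NAK_0$. For $\alpha\in\Delta$, let $\varphi_\alpha\colon\SL_2\to G$ be the associated homomorphism over $\CO$, and set
\[
X_\alpha(x)=\varphi_\alpha\mat1x01,\qquad X_{-\alpha}(y)=\varphi_\alpha\mat10y1,\qquad K_\alpha=\varphi_\alpha(\SL_2(\CO))\subset K_0.
\]
Then $tX_{\pm\alpha}(x)t^{-1}=X_{\pm\alpha}(\alpha(t)^{\pm1}x)$ for $t\in A$.

Let $L_\alpha\supset A$ be the Levi subgroup with roots $\pm\alpha$. Let $U_\alpha\subset N$ and $\ov U_\alpha\subset\ov N$ be the unipotent radicals of the parabolic subgroups $L_\alpha N$ and $L_\alpha\ov N$. Both are normalized by $L_\alpha$, hence by $K_\alpha$. Elements of $N$ and $\ov N$ factor uniquely as
\begin{equation}\label{eq-coordinates}
n=X_\alpha(x)\,u,\qquad \ov n=\ov u\,X_{-\alpha}(y),\qquad x,y\in F,\quad u\in U_\alpha,\quad \ov u\in\ov U_\alpha.
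\end{equation}
We write $x=x_\alpha(n)$ and $y=y_\alpha(\ov n)$, and regard $z_\alpha=(x_\alpha(n),y_\alpha(\ov n))$ as a function on $\ov N\times N$. Fix Haar measures on $N$ and $\ov N$ that correspond under conjugation by $\dot w_0$. For suitable Haar measures on $U_\alpha$ and $\ov U_\alpha$ we have $dn=dx\,du$ and $d\ov n=d\ov u\,dy$.

The generic characters of $N$ and $\ov N$ are those of the form
\[
\psi(n)=\psi_F\Big(\sum_{\alpha\in\Delta}b_\alpha x_\alpha(n)\Big),\qquad
\psi'(\ov n)=\psi_F\Big(\sum_{\alpha\in\Delta}b'_\alpha y_\alpha(\ov n)\Big),\qquad b_\alpha,b'_\alpha\in F^\times.
\]
The character $\psi_0^{-1}$ in \cite[Theorem 1.1]{CCLY26} is the one with every $b_\alpha=-1$.

Implied constants may depend on all the fixed data, but never on $t$.

\section{The Kloosterman integral}\label{sec-integral}

Fix generic characters $\psi$ of $N$ and $\psi'$ of $\ov N$, and a nonzero $f\in\CS(G)$. Put $\Omega=K_0\,\mathrm{supp}(f)\,K_0$, a compact open subset of $G$.

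\begin{defn}
For $t\in A$, the Kloosterman integral of $f$ is
\[
I(t,f)=\int_{\ov N\times N}f(\ov ntn)\,\psi'(\ov n)\psi(n)\,d\ov n\,dn.
\]
We also put
\[
\Omega_t=\{(\ov n,n)\in\ov N\times N : \ov ntn\in\Omega\},\qquad V(t)=\Vol(\Omega_t).
\]
\end{defn}

The integrand is bounded and supported in $\Omega_t$, so the next lemma shows in particular that the integral converges absolutely.

\begin{lem}[The trivial bound]\label{lem-trivial}
For every real $s>1/2$, we have $V(t)\ll_s\delta(t)^{-s}$ for all $t\in A$.
\end{lem}

\begin{proof}
Define a positive continuous function on $G$ by $\phi_s(\ov nak)=\delta(a)^{-s}$, for $\ov n\in\ov N$, $a\in A$ and $k\in K_0$. We use the classical fact that
\[
\int_N\phi_s(n)\,dn<\infty\qquad\text{for } s>1/2.
\]
This is the convergence of the standard intertwining (Gindikin--Karpelevich) integral for the representation obtained by normalized induction from the character $\delta_{\ov B}^{\,s-1/2}$ of $\ov B$; see \cite[Section 3]{Cas80} or \cite[Proposition IV.2.1]{Wal03}.

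Let $c>0$ be the minimum of $\phi_s$ on $\Omega$. If $(\ov n,n)\in\Omega_t$, then $\delta(t)^{-s}\phi_s(n)=\phi_s(\ov ntn)\ge c$. So the projection of $\Omega_t$ to $N$ has volume at most $c^{-1}\delta(t)^{-s}\int_N\phi_s$. If $(\ov n_1,n)$ and $(\ov n_2,n)$ both lie in $\Omega_t$, then $\ov n_1\ov n_2^{-1}$ lies in the compact set $\ov N\cap\Omega\Omega^{-1}$. So every fibre of the projection has volume at most $\Vol(\ov N\cap\Omega\Omega^{-1})$.
\end{proof}

All the cancellation we need comes from an integral in one variable.

\begin{lem}\label{lem-phase}
Let $d$ be an integer with $q^{-d}<|2|$. Then
\[
\Big|\int_{1+\fp^d}\psi_F(x\lambda+y\lambda^{-1})\,d\lambda\Big|\ll_d\|(x,y)\|^{-1/2},\qquad x,y\in F.
\]
\end{lem}

\begin{proof}
The measure $d\lambda$ is a Haar measure on the group $1+\fp^d$. Replacing $\lambda$ by $\lambda^{-1}$ if necessary, we may assume $|x|\ge|y|$. We may also assume $|x|\ge q^{2d}$, as the integral is bounded. Let $j$ be the least integer with $q^{2j}\ge|x|$, so that $j\ge d$ and $q^j<q|x|^{1/2}$. For $h\in\fp^j$ we have $yh^2\in\CO$, and therefore
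\[
x\lambda(1+h)+y\lambda^{-1}(1+h)^{-1}\equiv x\lambda+y\lambda^{-1}+(x\lambda-y\lambda^{-1})h\pmod{\CO}.
\]
Substitute $\lambda(1+h)$ for $\lambda$ and average over $h\in\fp^j$. Only those $\lambda$ with $|x\lambda-y\lambda^{-1}|\le q^j$ survive. Hence the integral is bounded in absolute value by the volume of
\[
E=\{\lambda\in1+\fp^d : |\lambda^2-y/x|\le q^j/|x|\}.
\]
If $\lambda,\mu\in E$, then $|\lambda^2-\mu^2|\le q^j/|x|$ and $|\lambda+\mu|=|2|$, so $|\lambda-\mu|\le q^j/|2x|$. Thus $\Vol(E)\le q^j/|2x|\ll|x|^{-1/2}$.
\end{proof}

\begin{prop}[Stevens' averaging]\label{prop-average}
For all $t\in A$,
\[
|I(t,f)|\ll\int_{\Omega_t}\prod_{\alpha\in\Delta}\|z_\alpha\|^{-1/2}\,d\ov n\,dn.
\]
\end{prop}

\begin{proof}
Choose a compact open subgroup $A_f\subset A$ such that $f(aga^{-1})=f(g)$ for all $a\in A_f$ and $g\in G$. The simple roots are linearly independent and $F$ has characteristic zero. Hence the homomorphism $A\to(F^\times)^\Delta$, $a\mapsto(\alpha(a))_\alpha$, has surjective differential and is open. So the image of $A_f$ contains $(1+\fp^d)^\Delta$ for some $d$ with $q^{-d}<|2|$.

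Given $(\lambda_\alpha)\in(1+\fp^d)^\Delta$, take $a\in A_f$ with $\alpha(a)=\lambda_\alpha$ for all $\alpha$. The substitution $(\ov n,n)\mapsto(a\ov na^{-1},ana^{-1})$ preserves the measure. It also preserves $f(\ov ntn)$, because $a$ commutes with $t$. Therefore
\[
I(t,f)=\int_{\Omega_t}f(\ov ntn)\prod_{\alpha\in\Delta}\psi_F\big(b_\alpha x_\alpha(n)\lambda_\alpha+b'_\alpha y_\alpha(\ov n)\lambda_\alpha^{-1}\big)\,d\ov n\,dn.
\]
Average this identity over $(\lambda_\alpha)$ and apply Lemma \ref{lem-phase} to each factor. The result follows, since $f$ is bounded and $\|(b_\alpha x,b'_\alpha y)\|\gg\|(x,y)\|$.
\end{proof}

\section{The Levi subgroup of a simple root}\label{sec-levi}

In this section we fix $\alpha\in\Delta$ and estimate the integral of the single factor $\|z_\alpha\|^{-1/2}$ over $\Omega_t$.

\begin{lem}\label{lem-coset}
Let $t\in A$ satisfy $|\alpha(t)|\le1$, and put $T=|\alpha(t)|^{-1/2}$. Then
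\[
X_{-\alpha}(y)\,t\,X_\alpha(x)\in K_\alpha tK_\alpha\qquad\text{for all }(x,y)\in D_T.
\]
\end{lem}

\begin{proof}
Put $c=\alpha(t)$ and $e=1+cxy$. Since $|x|,|y|<|c|^{-1/2}$ and $|c|\le1$, we have $e\in\CO^\times$ and $cx,cy\in\CO$. Apply $\varphi_\alpha$ to the identity
\[
\mat10y1\mat1{cx}01=\mat{e^{-1}}{cx}0e\mat10{y/e}1
\]
and multiply on the right by $t$. As $X_\alpha(cx)t=tX_\alpha(x)$ and $X_{-\alpha}(y/e)t=tX_{-\alpha}(cy/e)$, we get
\[
X_{-\alpha}(y)\,t\,X_\alpha(x)=\varphi_\alpha\mat{e^{-1}}{cx}0e\cdot t\cdot X_{-\alpha}(cy/e).
\]
Both outer factors on the right belong to $K_\alpha$.
\end{proof}

\begin{lem}\label{lem-box}
Let $0<\theta<2$ and $T\ge1$. If a measurable function $\Phi\colon F^2\to[0,\infty]$ is constant on $D_T$, then
\[
\int_{F^2}\Phi(z)\,\|z\|^{-\theta}\,dz\ll T^{-\theta}\int_{F^2}\Phi(z)\,dz,
\]
with an implied constant depending only on $q$ and $\theta$.
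\end{lem}

\begin{proof}
Outside $D_T$ we have $\|z\|^{-\theta}\le T^{-\theta}$. So it suffices to show that the mean of $\|z\|^{-\theta}$ over $D_T$ is $O(T^{-\theta})$. Let $r$ be the largest element of $q^{\BZ}$ with $r<T$; then $r\ge T/q$. For $j\ge0$, the shell $\max(|x|,|y|)=rq^{-j}$ has volume at most $q^{-2j}\Vol(D_T)$. The mean is therefore at most $r^{-\theta}\sum_{j\ge0}q^{(\theta-2)j}\ll T^{-\theta}$.
\end{proof}

\begin{prop}\label{prop-saving}
For all $t\in A$,
\[
\int_{\Omega_t}\|z_\alpha\|^{-1/2}\,d\ov n\,dn\ll|\alpha(t)|^{1/4}\,V(t).
\]
\end{prop}

\begin{proof}
Since $\|z_\alpha\|\ge1$, we may assume $|\alpha(t)|\le1$. For $g\in L_\alpha$, put
\[
V_\alpha(g)=\Vol\{(\ov u,u)\in\ov U_\alpha\times U_\alpha : \ov ugu\in\Omega\}.
\]
Let $k,k'\in K_\alpha$. As $\Omega$ is bi-invariant under $K_\alpha$,
\[
\ov u\,(kgk')\,u\in\Omega\iff(k^{-1}\ov uk)\,g\,(k'uk'^{-1})\in\Omega.
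\]
The group $K_\alpha$ normalizes $\ov U_\alpha$ and $U_\alpha$, and it preserves their Haar measures because it is compact. Hence $V_\alpha(kgk')=V_\alpha(g)$. By Lemma \ref{lem-coset}, the function
\[
\Phi(x,y)=V_\alpha\big(X_{-\alpha}(y)\,t\,X_\alpha(x)\big)
\]
is constant on $D_T$, where $T=|\alpha(t)|^{-1/2}$. In the coordinates \eqref{eq-coordinates}, Tonelli's theorem gives
\[
\int_{\Omega_t}\|z_\alpha\|^{-1/2}\,d\ov n\,dn=\int_{F^2}\Phi(z)\,\|z\|^{-1/2}\,dz,\qquad V(t)=\int_{F^2}\Phi(z)\,dz.
\]
Now apply Lemma \ref{lem-box} with $\theta=1/2$.
\end{proof}

\section{The proof of Theorem \ref{thm-main}}

We first bound the Kloosterman integral of an arbitrary test function.

\begin{thm}\label{thm-integral}
Put $\sigma=\sum_{\alpha\in\Delta}a_\alpha$ and let $0<\varepsilon<1/(4\sigma)$. For all generic characters $\psi,\psi'$ and every $f\in\CS(G)$,
\[
|I(t,f)|\ll\delta(t)^{-1/2+\varepsilon},\qquad t\in A.
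\]
\end{thm}

\begin{proof}
Given $t$, choose $\alpha\in\Delta$ with $|\alpha(t)|$ minimal. Then $|\alpha(t)|\le\delta(t)^{1/\sigma}$ by \eqref{eq-delta}. In Proposition \ref{prop-average}, bound the factors belonging to the other simple roots by $1$. Proposition \ref{prop-saving} then gives
\[
|I(t,f)|\ll|\alpha(t)|^{1/4}\,V(t)\le\delta(t)^{1/(4\sigma)}\,V(t).
\]
Conclude by Lemma \ref{lem-trivial} with $s=\frac12+\frac1{4\sigma}-\varepsilon>\frac12$.
\end{proof}

\begin{proof}[The proof of Theorem \ref{thm-main}]
The map $(n_1,n_2)\mapsto n_1\dot w_0tn_2$ is injective on $N\times N$. So the preimage of $K$ is a disjoint union of sets $N_Kn_1\times n_2N_K$, one for each term of $\Kl(t)$. The function $\psi(n_1)\psi(n_2)$ is constant on each of them. Hence
\[
\Vol(N_K)^2\,\Kl(t)=\int_{N\times N}1_K(n_1\dot w_0tn_2)\,\psi(n_1)\psi(n_2)\,dn_1\,dn_2.
\]
After the substitution $n_1=\dot w_0\ov n\dot w_0^{-1}$, the right side is $I(t,1_{\dot w_0^{-1}K})$, formed with the character $\psi'(\ov n)=\psi(\dot w_0\ov n\dot w_0^{-1})$. This character is generic, because the longest Weyl element maps $-\Delta$ onto $\Delta$. Theorem \ref{thm-integral} now gives the required bound.
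\end{proof}

\appendix

\section{A larger exponent}\label{app}

The argument of Section \ref{sec-levi} applies to several mutually orthogonal simple roots at once. With the Cauchy--Schwarz inequality, this collects the savings from all the simple roots. Splitting variables into a few classes, so that rank one estimates can be applied simultaneously, is a device also used in \cite{BM24,Lin26}.

\begin{thm}\label{thm-refined}
With the notation of Section \ref{sec-integral},
\[
|I(t,f)|\ll V(t)\prod_{\alpha\in\Delta}\min(1,|\alpha(t)|)^{1/4},\qquad t\in A.
\]
Consequently, Theorems \ref{thm-main} and \ref{thm-integral} hold whenever $0<\varepsilon<1/(4M_G)$, where $M_G=\max_{\alpha\in\Delta}a_\alpha$.
\end{thm}

\begin{proof}
Let $J=\{\alpha\in\Delta:|\alpha(t)|\le1\}$, and put $T_\alpha=|\alpha(t)|^{-1/2}$ for $\alpha\in J$. Let $S\subset J$ contain no two adjacent vertices of the Dynkin diagram. We claim that
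\begin{equation}\label{eq-orthogonal}
\int_{\Omega_t}\prod_{\alpha\in S}\|z_\alpha\|^{-1}\,d\ov n\,dn\ll V(t)\prod_{\alpha\in S}|\alpha(t)|^{1/2}.
\end{equation}
The standard Levi subgroup $L_S$ has roots $\pm S$, and the groups $\varphi_\alpha(\SL_2)$, $\alpha\in S$, commute with one another. Define $V_S$ on $L_S$ in the same way as $V_\alpha$, using the unipotent radicals of $L_SN$ and $L_S\ov N$. As before, $V_S$ is bi-invariant under $K_\alpha$ for each $\alpha\in S$. The image of the measure on $\Omega_t$ under $(z_\alpha)_{\alpha\in S}$ has density
\[
\Phi\big((x_\alpha,y_\alpha)_{\alpha\in S}\big)=V_S\Big(\prod_{\alpha\in S}X_{-\alpha}(y_\alpha)\cdot t\cdot\prod_{\alpha\in S}X_\alpha(x_\alpha)\Big).
\]
Fix $\alpha\in S$. The argument of $V_S$ can be written as $g_1X_{-\alpha}(y_\alpha)tX_\alpha(x_\alpha)g_2$, where $g_1,g_2$ commute with $K_\alpha$ and involve only the other variables. By Lemma \ref{lem-coset}, $\Phi=V_S(g_1tg_2)$ whenever $z_\alpha\in D_{T_\alpha}$. Thus $\Phi$ is constant in $z_\alpha\in D_{T_\alpha}$ when the other variables are fixed. Applying Lemma \ref{lem-box} with $\theta=1$ to each variable in turn proves \eqref{eq-orthogonal}.

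The Dynkin diagram has no cycles, so $J$ is a disjoint union of two such sets $S_1$ and $S_2$. By Proposition \ref{prop-average}, the Cauchy--Schwarz inequality and \eqref{eq-orthogonal},
\[
|I(t,f)|\ll\prod_{i=1}^2\Big(\int_{\Omega_t}\prod_{\alpha\in S_i}\|z_\alpha\|^{-1}\,d\ov n\,dn\Big)^{1/2}\ll V(t)\prod_{\alpha\in J}|\alpha(t)|^{1/4}.
\]
This is the first assertion. By \eqref{eq-delta} we have $\prod_{\alpha\in J}|\alpha(t)|^{M_G}\le\delta(t)$, so the second follows from Lemma \ref{lem-trivial} with $s=\frac12+\frac1{4M_G}-\varepsilon$.
\end{proof}

\begin{remark}
For $G=\GL_n$ we have $M_G=\lfloor n^2/4\rfloor$, so every $\varepsilon<1/n^2$ is allowed. For $n=2$ this is square-root cancellation, up to an arbitrarily small loss. For the longest Weyl element and the levels treated in \cite{Lin26}, the bound given there corresponds to $\varepsilon<1/(4n(n-1))$. Theorem \ref{thm-refined} does not supersede that bound, since we do not control how our constants depend on $p$ or on the characters.
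\end{remark}

\end{document}
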